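\documentclass[11pt]{article}

\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{str}{Strategy of the proofs}
\newtheorem*{rw}{Related works and motivations}
\newtheorem*{plan}{Plan of the paper}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{D}^b}
\newcommand{\GL}{\widetilde{\mathrm{GL}}{}^+_2(\mathbb{R})}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
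\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}

\title{Stability conditions on Enriques categories of arbitrary rank and Serre functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pertusi and Robinett showed that the known stability conditions on the Kuznetsov component of a Gushel--Mukai threefold are fixed by the shifted Serre functor. We prove that this holds for every stability condition on a class of two-dimensional categories of arbitrary numerical rank, namely Enriques-type categories without rigid stable objects. We also show that their stability manifold is connected and contractible, and give an optimal bound on their t-structures. For Gushel--Mukai threefolds the invariance extends to all noetherian hearts.
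\end{abstract}

\section{Introduction}

The stability conditions on a triangulated category form a complex manifold \cite{Bri}, on which autoequivalences act. In most examples only one connected component of this manifold is accessible, and nothing in the definition forces the remaining ones to be compatible with Serre duality.

This question is of particular interest for categories whose Serre functor is $S=\tau[2]$ with $\tau$ an involution, known as Enriques categories \cite{PPZ}. A basic example is the Kuznetsov component $\Ku(X)$ of a Gushel--Mukai (GM) threefold. Pertusi and Robinett proved in \cite[Theorem 1.1]{PR} that $S[-2]\cdot\sigma=\sigma$ for the stability conditions $\sigma$ on $\Ku(X)$ constructed in \cite{BLMS}. Their proof follows the construction of $\sigma$ through the mutations which make up $S$.

In this paper we show that invariance passes from one stability condition to all the others, and that this does not depend on $\Ku(X)$ having numerical rank two. Let $\DD$ be a $\C$-linear triangulated category of finite type with Serre functor $S$. Set $\tau:=S[-2]$, let $\Lambda:=\NN(\DD)$ be the numerical Grothendieck group, and write $(v,w):=-\chi(v,w)$. Stability conditions are taken with respect to $\Lambda$ and satisfy the support property. We assume the following.
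\begin{enumerate}
\item[(A1)] The form $(-,-)$ is symmetric of signature $(2,\rho)$, for some $\rho\geq 0$.
\item[(A2)] There is a stability condition $\sigma_0=(Z_0,\PP_0)$ with $\tau\cdot\sigma_0=\sigma_0$, such that $\ker Z_0\subset\Lambda_\R$ is negative definite and $(E,E)\geq0$ for every $\sigma_0$-semistable object $E$.
\end{enumerate}
Denote by $\Omega^+$ the connected component containing $Z_0$ of the set of central charges with negative definite kernel. Let $\Stab^\dagger(\DD)$ be the connected component of its preimage in $\Stab(\DD)$ containing $\sigma_0$. The last assumption is the non-emptiness of moduli spaces.
\begin{enumerate}
\item[(A3)] For every $v\in\Lambda$ with $v^2>0$ there is $m>0$ such that each $\sigma\in\Stab^\dagger(\DD)$ has a semistable object of class $mv$.
\end{enumerate}

\begin{thm}[Section \ref{sec_end}]\label{thm_main}
Let $\DD$ satisfy \emph{(A1)--(A3)}. Then every stability condition $\varsigma$ on $\DD$ satisfies
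$$S[-2]\cdot\varsigma=\varsigma .$$
More precisely, $\Stab(\DD)=\Stab^\dagger(\DD)$, and this manifold is the universal cover of $\Omega^+$. In particular, it is connected and contractible.
\end{thm}

\noindent GM threefolds are the case $\rho=0$, where \cite{PR} provides (A2). For $\rho>0$ there are walls, there may be isotropic classes, and the Euler pairing of two semistable objects is no longer determined by their central charges. The theorem applies to cyclic quotients of abelian surfaces and of twisted K3 surfaces without spherical objects, whenever the Euler form is symmetric (Proposition \ref{prop_quotients}). These include the Kuznetsov components of certain conic bundles over $\mathbb{P}^1\times\mathbb{P}^1$, which are Enriques categories of rank $4$ (Corollary \ref{cor_conic}).

Theorem \ref{thm_main} rests on a statement about arbitrary t-structures, which are not assumed to be bounded.

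\begin{thm}[Section \ref{sec_tstructures}]\label{thm_t}
Let $\DD$ satisfy \emph{(A1)--(A3)} and let $\sigma=(Z,\PP)\in\Stab^\dagger(\DD)$. For every t-structure on $\DD$ with $0\neq\DD^{\leq0}\neq\DD$, there is $b\in\R$ such that
$$\PP(>b+1)\subset\DD^{\leq 0}\subset\PP(\geq b).$$
\end{thm}

\noindent The constant $1$ cannot be lowered in this generality (Remark \ref{rmk_sharp}). As an application, for GM threefolds we obtain the invariance with no central charge at all.

\begin{thm}[Section \ref{sec_noeth}]\label{thm_noeth}
Let $X$ be a GM threefold, and let $\PP$ be the slicing of a stability condition on $\Ku(X)$ constructed in \cite{BLMS}. The noetherian hearts of bounded t-structures on $\Ku(X)$ are exactly the categories $\PP((b,b+1])$ with $\PP(b)\neq0$. In particular, all of them are preserved by $S_{\Ku(X)}[-2]$.
\end{thm}

Assumption (A2) excludes stable exceptional and spherical objects, hence Enriques surfaces. We have not been able to decide whether every stability condition on an Enriques surface is fixed by $S[-2]$. In Proposition \ref{prop_enriques} we prove two consequences which a positive answer would have: for every stability condition, the stable objects satisfy $v^2\geq-2$, and those with $v^2=-2$ are fixed by $S[-2]$.

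\begin{rw}
The Serre-invariant stability conditions on the Kuznetsov component of a GM threefold form one $\GL$-orbit \cite{FP,JLLZ,PR}. Fan, Liu and Ma \cite{FLM} proved that this orbit is a connected component, characterized by having homological dimension at most $2$; see also \cite[Corollary 3.8]{LLPZ}. They conjectured that there is no other component, which for GM threefolds is the special case $\rho=0$ of Theorem \ref{thm_main}.

In higher rank, invariant stability conditions are studied through the canonical cover in \cite{MMS,Dell,PPZ}, a method which says nothing about non-invariant ones. On a bielliptic surface $\tau$ belongs to $\Pic^0$, and invariance follows from \cite[Theorem 3.5.1]{Pol}. Our argument does not need $\tau$ to lie in a connected group.

When $\tau=\mathrm{id}$, the content of Theorem \ref{thm_main} is the connectedness. For abelian surfaces and twisted K3 surfaces without spherical objects this is due to Huybrechts, Macr\`i and Stellari \cite{HMS}; see \cite{FLL,K3} for recent work in the presence of spherical objects. The proof in \cite{HMS} applies Mukai's lemma \cite{Muk} to the heart of the unknown stability condition. For $\tau\neq\mathrm{id}$ that step requires precisely the invariance we want to prove. The models for Theorems \ref{thm_t} and \ref{thm_noeth} are the results on curves in \cite{GKR,BK,Mac}.
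\end{rw}

\begin{str}
We apply Mukai's lemma to the known stability condition instead, as is done for curves in \cite{GKR}. This shows that both halves of any t-structure contain $\sigma$-semistable objects of nearly extremal phase. If two such objects are too far apart, we use their classes to write down a second stability condition, and obtain a numerical contradiction by truncating one of its semistable objects. This gives Theorem \ref{thm_t}. We then apply it to the t-structures attached to an arbitrary stability condition $\varsigma$. We find that the central charge of $\varsigma$ lies in $\Omega^+$, and that $\varsigma$ has distance at most $1$ from a point of $\Stab^\dagger(\DD)$ with the same central charge.
\end{str}

\begin{plan}
Section \ref{sec_prelim} fixes the notation and collects some general lemmas. Theorems \ref{thm_main} and \ref{thm_t} are proved in Section \ref{sec_action}. Section \ref{sec_applications} contains the examples, the proof of Theorem \ref{thm_noeth} and the partial result on Enriques surfaces.
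\end{plan}

\section{Preliminaries on t-structures and stability conditions}\label{sec_prelim}

In this section we recall the deformation theory we need and prove a form of Mukai's inequality. We use the same symbol for an object and its class in $\Lambda$, and write $\Hom^k(E,F):=\Hom(E,F[k])$.

\subsection{t-structures and slicings}
We denote a t-structure by $(\UU,\VV)=(\DD^{\leq0},\DD^{\geq1})$. Thus $\Hom^{\leq0}(\UU,\VV)=0$, both categories are closed under extensions and direct summands, and each $N\in\DD$ sits in a triangle
$$U(N)\to N\to V(N),\qquad U(N)\in\UU,\quad V(N)\in\VV.$$
For stability conditions $\sigma=(Z,\PP)$ and $\varsigma=(W,\QQ)$, the extremal phases of Harder--Narasimhan (HN) factors are denoted by $\phi^\pm$ and $\psi^\pm$, respectively. We use freely that the central charge is a local homeomorphism, that the extremal phases are continuous, and that stability of an object is an open condition \cite{Bri,BMS}.

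The next two lemmas are well known; the first is the limit case of \cite[Lemma 6.4]{Bri}.

\begin{lemma}\label{lem_distance}
If $Z=W$ and $\PP(\phi)\subset\QQ([\phi-1,\phi+1])$ for all $\phi$, then $\sigma=\varsigma$.
\end{lemma}
\begin{proof}
By \cite[Lemma 6.1]{Bri} the slicings have distance at most $1$, so the hypothesis is symmetric. Take $E\in\PP(\leq\phi)$ and the triangle $A\to E\to B$ with $A\in\QQ(>\phi)$, $B\in\QQ(\leq\phi)$. Then $A\in\QQ((\phi,\phi+1])\subset\PP(>\phi-1)$. As $B[-1]$ and $E$ lie in $\PP(\leq\phi)$, we get $A\in\PP((\phi-1,\phi])$. If $A\neq0$, then $Z(A)$ lies in two disjoint half-planes. Hence $\PP(\leq\phi)\subset\QQ(\leq\phi)$, and we conclude by symmetry.
\end{proof}

\begin{lemma}\label{lem_realpart}
Along a path of stability conditions with constant $\Re Z$, the categories $\PP(\leq\frac12)$ and $\PP(>\frac12)$ are constant.
\end{lemma}
\begin{proof}
Let $\PP,\PP'$ be slicings on the path at distance less than $\frac14$. Take $E\in\PP(\leq\frac12)$ and the triangle $A\to E\to B$ with $A\in\PP'(>\frac12)$, $B\in\PP'(\leq\frac12)$. As above, $A$ belongs to both $\PP'((\frac12,\frac34))$ and $\PP((\frac14,\frac12])$. The sign of $\Re Z(A)$ forces $A=0$. The claim follows by symmetry and by taking orthogonals.
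\end{proof}

\subsection{The distinguished component}\label{sec_dagger}
Assume (A1) and (A2). A central charge has negative definite kernel if and only if it is of the form $(x,-)+i(y,-)$, where $x,y$ is a basis of a positive definite plane in $\Lambda_\R$. Such central charges form two connected components, exchanged by complex conjugation. Each is a principal $\mathrm{GL}_2^+(\R)$-bundle over the contractible space of positive planes.

By \cite[Proposition A.5]{BMS}, the map $\Stab^\dagger(\DD)\to\Omega^+$ is a covering, and
\begin{equation}\label{eq_BG}
E^2\geq0\quad\text{for every }\sigma\in\Stab^\dagger(\DD)\text{ and every $\sigma$-semistable }E.
\end{equation}
A generator of $\pi_1(\Omega^+)\cong\Z$ acts by $[2]$, so the covering is universal and $\Stab^\dagger(\DD)$ is contractible. Since $\chi$ is symmetric, $\tau$ acts trivially on $\Lambda$. It is thus a deck transformation fixing $\sigma_0$, hence it fixes all of $\Stab^\dagger(\DD)$.

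For a $\tau$-invariant stability condition $\sigma$, Serre duality gives
\begin{equation}\label{eq_gldim}
\Hom(A,B)=0\quad\text{if }\phi^-(B)>\phi^+(A)+2 .
\end{equation}
In particular, for any t-structure $(\UU,\VV)$ we have
\begin{equation}\label{eq_sign}
(A,B)\geq0\quad\text{if }A\in\UU,\ B\in\VV,\ \phi^+(A)<\phi^-(B),
\end{equation}
because $\Hom^k(A,B)$ then vanishes for $k\neq1$.

\subsection{A form of Mukai's inequality}
Set
$$\chi_0(E,F):=\sum_{k\leq0}(-1)^k\hom^k(E,F),\qquad \nu(E):=2\chi_0(E,E)-\chi(E,E).$$
In a $2$-Calabi--Yau category $\nu(E)=\hom^1(E,E)$, and the next statement is Mukai's inequality \cite{Muk,HMS}.

\begin{lemma}\label{lem_nu}
Assume that $\chi$ is symmetric and $\sigma$ is $\tau$-invariant. Let $A\to G\to B\xrightarrow{e}A[1]$ be a triangle with $A\in\PP(>\phi)$ and $B\in\PP(\leq\phi)$. Then $\nu(G)\geq\nu(A)+\nu(B)$. If equality holds, the orbit of $e$ under $\Aut(A)\times\Aut(B)$ is open in $\Hom^1(B,A)$.
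\end{lemma}
\begin{proof}
As $\Hom^{\leq0}(A,B)=0$, we have $\Hom^k(G,B)=\Hom^k(B,B)$ for $k\leq0$. The long exact sequences give
$$\chi_0(G,A)=\chi_0(B,A)+\chi_0(A,A)-r_1,\qquad \chi_0(G,G)=\chi_0(G,A)+\chi_0(B,B)-r_2 .$$
Here $r_1$ is the rank of $\End(A)\to\Hom^1(B,A)$, and $r_2$ is the rank of the composition $\End(B)\to\Hom^1(B,A)\to\Hom^1(G,A)$. The kernel of the last arrow is the image of $\End(A)$. So $r_1+r_2$ is the rank of $\End(A)\oplus\End(B)\to\Hom^1(B,A)$, which is the differential of the orbit map. By \eqref{eq_gldim} we have $\chi(B,A)=\chi_0(B,A)-\hom^1(B,A)$. Using the symmetry of $\chi$ we obtain
$$\nu(G)-\nu(A)-\nu(B)=2\big(\hom^1(B,A)-r_1-r_2\big),$$
which gives both claims.
\end{proof}

\begin{cor}\label{cor_BG}
Assume \emph{(A1)} and \emph{(A2)}. If $G$ is stable for some stability condition on $\DD$, then $G^2\geq0$.
\end{cor}
\begin{proof}
We have $\nu(G)=G^2+2$, while each HN factor $A$ of $G$ with respect to $\sigma_0$ has $\nu(A)=A^2+2\hom(A,A)\geq2$. Now apply Lemma \ref{lem_nu} repeatedly.
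\end{proof}

\section{Action of the Serre functor on stability conditions}\label{sec_action}

In this section $\DD$ satisfies (A1)--(A3), and $\sigma=(Z,\PP)$ denotes a point of $\Stab^\dagger(\DD)$. In Section \ref{sec_trunc} we study how a t-structure truncates $\sigma$-semistable objects, and in Section \ref{sec_tstructures} we deduce Theorem \ref{thm_t}. In Section \ref{sec_compare} we compare $\sigma$ with an arbitrary stability condition. The proof of Theorem \ref{thm_main} is completed in Section \ref{sec_end}.

\subsection{Truncations of semistable objects}\label{sec_trunc}
Fix a t-structure $(\UU,\VV)$ on $\DD$.

\begin{lemma}\label{lem_trunc}
The functor $U$ preserves $\PP(\leq\phi)$ and the functor $V$ preserves $\PP(\geq\phi)$, for every $\phi\in\R$.
\end{lemma}
\begin{proof}
Let $N\in\PP(\leq\phi)$, and write the truncation triangle as $E\to U\to N$ with $E=V(N)[-1]$. Assume that the first HN factor $K\to U$ has phase $\theta>\phi$. Since $\Hom(K,N)=0$, it lifts to a morphism $K\to E$. The cones $E'$ and $U'$ of these two morphisms fit in a triangle $E'\to U'\to N$, so both lie in $\PP(<\theta)$.

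Let $\eta\in\Hom(K,K[1])$. By \eqref{eq_gldim} we have $\Hom(U',K[2])=0$, so $\eta$ extends to $\widetilde\eta\colon U\to K[1]$. The composition of $\widetilde\eta$ with $K[1]\to E[1]=V(N)$ vanishes, hence $\widetilde\eta$ factors through $E'$. As $\Hom(K,E')=0$, it follows that $\eta=0$. Therefore $\chi(K,K)=\hom(K,K)+\hom^2(K,K)>0$, contradicting \eqref{eq_BG}. The same argument in the opposite category proves the statement for $V$.
\end{proof}

\begin{cor}\label{cor_extremal}
The HN factor of smallest phase of an object of $\UU$ belongs to $\UU$. The HN factor of largest phase of an object of $\VV$ belongs to $\VV$.
\end{cor}
\begin{proof}
Let $G\in\UU$ and let $G\to B$ be its last HN factor, of phase $\phi$. Then $\Hom(B,M)=\Hom(G,M)$ for all $M\in\PP(\leq\phi)$. The morphism $G\to B$ lifts to $U(B)$, which lies in $\PP(\leq\phi)$ by Lemma \ref{lem_trunc}. Hence $U(B)\to B$ has a section, and $B\in\UU$. The second statement is dual.
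\end{proof}

\subsection{Proof of Theorem \ref{thm_t}}\label{sec_tstructures}

\begin{prop}\label{prop_width}
If $T\in\UU$ and $F\in\VV$ are non-zero, then $\phi^+(F)\leq\phi^-(T)+1$.
\end{prop}
\begin{proof}
Suppose not. By Corollary \ref{cor_extremal} we may assume that $T$ and $F$ are $\sigma$-semistable. Since $\VV[-1]\subset\VV$, after shifting $F$ and rotating $\sigma$ we may also assume $\phi(T)=-\theta$ and $\phi(F)=\theta$ with $\frac12<\theta\leq1$. The spaces $\Hom^k(T,F)$ vanish for $k\leq0$ by assumption and for $k\geq1$ by \eqref{eq_gldim}. Thus
\begin{equation}\label{eq_orth}
(T,F)=0,\qquad T^2\geq0,\qquad F^2\geq0 .
\end{equation}

\textbf{Step 1:} We construct a new central charge from $T$ and $F$.

Write $Z=(x,-)+i(y,-)$, so that $(x,T)<0$ and $(x,F)<0$. The space $x^\perp$ has signature $(1,\rho)$. Let $\mathsf C\subset x^\perp$ be the component of the cone of positive vectors containing the orthogonal projection $y_0$ of $y$. Define
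$$y':=\frac{F}{|(x,F)|}-\frac{T}{|(x,T)|}\in x^\perp .$$
We have $y'^2\geq0$ by \eqref{eq_orth}, and $(y,y')\geq0$ by the choice of the phases. As $\ker Z$ is negative definite, either $(y,y')>0$, or $y'=0$ and $F$ is a positive multiple of $T$ in $\Lambda_\R$. In both cases $y'\in\overline{\mathsf C}$, and this remains true if we perturb $x$ slightly and define $y'$ by the same formula.

We can therefore make $x$ rational. The objects $T$ and $F$ may lose their semistability, but we retain
\begin{equation}\label{eq_position}
T\in\PP(\leq-\tfrac12),\quad F\in\PP(>\tfrac12),\quad (x,T)<0,\quad(x,F)<0,\quad y'\in\overline{\mathsf C}\cap\Lambda_\Q .
\end{equation}
Rescaling $\Re Z$ by means of the $\GL$-action, by (A3) we may assume that $x\in\Lambda$ is the class of a semistable object for every point of $\Stab^\dagger(\DD)$.

The central charges $(x,-)+i(w,-)$ with $w\in\R x+\mathsf C$ form a convex subset of $\Omega^+$ containing $Z$. We lift it to $\Stab^\dagger(\DD)$ through $\sigma$, and call $\sigma_w=(Z_w,\PP_w)$ the resulting stability conditions. By Lemma \ref{lem_realpart}, the first two conditions in \eqref{eq_position} hold for every $\PP_w$.

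\textbf{Step 2:} We claim that there are $w\in\mathsf C$ and $N\in\PP_w(0)$ of class $x$ with $(y',V(N))\geq0$.

For $w\in\mathsf C$ we have $Z_w(x)=x^2>0$, so there is $N\in\PP_w(0)$ of class $x$. By Lemma \ref{lem_trunc} and the triangle $N\to V(N)\to U(N)[1]$, the object $V(N)$ lies in $\PP_w([0,1])$. Hence
\begin{equation}\label{eq_w}
(w,V(N))\geq0\quad\text{whenever }N\in\PP_w(0).
\end{equation}
This proves the claim if $y'\in\mathsf C$, and the case $y'=0$ is trivial.

It remains to treat a non-zero isotropic $y'$. Put $w_\epsilon:=y'+\epsilon y_0\in\mathsf C$ for $\epsilon>0$. Let $N\in\PP_{w_\epsilon}(0)$ have class $x$, let $A$ be one of its stable factors, and let $k$ be the orthogonal projection of $A$ to $x^\perp$. Then $k$ lies in the negative definite space $\langle x,w_\epsilon\rangle^\perp$. From $0<(x,A)\leq x^2$ and $A^2\geq0$ we get $-k^2\leq x^2$. The projection of $y'$ to the same space has square $-(y',w_\epsilon)^2/w_\epsilon^2\geq-\frac{\epsilon}{2}(y',y_0)$. By the Cauchy--Schwarz inequality,
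$$(A,y')^2=(k,y')^2\leq\frac{\epsilon}{2}\,x^2\,(y',y_0).$$
Since $y'$ is rational, $(\Lambda,y')$ is discrete. So there is $\epsilon_0>0$, independent of $N$ and $A$, such that for $\epsilon\leq\epsilon_0$ we have $(A,y')=0$, and then also $(A,y_0)=0$. Thus the stable factors of $N$ remain stable of phase $0$ when $\epsilon$ varies slightly. For a fixed $N\in\PP_{w_{\epsilon_0}}(0)$ of class $x$, the set of $\epsilon\in(0,\epsilon_0]$ with $N\in\PP_{w_\epsilon}(0)$ is therefore open and closed, hence the whole interval. The claim follows from \eqref{eq_w} by letting $\epsilon\to0$.

\textbf{Step 3:} We derive a contradiction.

Take $w$ and $N$ as in Step 2. By Lemma \ref{lem_trunc} we have $U(N)\in\PP_w(\leq0)$ and $V(N)\in\PP_w(\geq0)$. Applying \eqref{eq_sign} to $\sigma_w$, we get $(T,V(N))\geq0$ and $(U(N),F)\geq0$. The second inequality reads $(F,V(N))\leq(F,x)<0$. By the definition of $y'$ we conclude that $(y',V(N))\leq-1$, against Step 2.
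\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_t}]
Both $\UU$ and $\VV$ are non-zero. By Proposition \ref{prop_width}, the number $b:=\inf\{\phi^-(T):0\neq T\in\UU\}$ is finite and $\VV\subset\PP(\leq b+1)$. Taking left orthogonals gives $\PP(>b+1)\subset\UU$.
\end{proof}

\begin{rmk}\label{rmk_sharp}
On an abelian surface, take a stability condition with skyscraper sheaves of phase $1$. The ideal sheaves $I_\xi$ of zero-dimensional subschemes have $\phi^-(I_\xi\otimes L^{-1})\to-1$ as the length of $\xi$ grows, for $L$ sufficiently ample. So for the standard t-structure we need $b\leq-1$, while $\mathcal O_p[-1]\in\PP(0)$ is not in $\DD^{\leq0}$. Thus the constant $1$ in Theorem \ref{thm_t} is attained. Note also that the theorem fails in the presence of an exceptional object, since the triangulated subcategory it generates is the aisle of an unbounded t-structure.
\end{rmk}

\subsection{Comparison with an arbitrary stability condition}\label{sec_compare}
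Let $\varsigma=(W,\QQ)$ be any stability condition on $\DD$. We write $U_t$ and $V_t$ for the truncation functors of the t-structure $(\QQ(>t),\QQ(\leq t))$.

\begin{prop}\label{prop_compare}
If $N,N'$ are $\sigma$-semistable and $\phi(N)\leq\phi(N')$, then $\psi^+(N)\leq\psi^-(N')+1$.
\end{prop}
\begin{proof}
Otherwise choose $t$ with $\psi^-(N')+1\leq t<\psi^+(N)$, so that $U_t(N)$ and $V_{t-1}(N')$ are non-zero. By Lemma \ref{lem_trunc} and Corollary \ref{cor_extremal}, their extremal HN factors provide $\sigma$-semistable objects
$$T\in\QQ(>t),\qquad F\in\QQ(\leq t-1),\qquad\phi(T)\leq\phi(F).$$
Proposition \ref{prop_width}, applied to $T$ and $F[1]$, gives $\phi(T)=\phi(F)=:\phi$. We have $\Hom^{\leq1}(T,F)=0$, hence $(T,F)=-\hom^2(T,F)\leq0$. Take $c>0$ with $Z(T)=cZ(F)$. Then
$$0\geq(T-cF)^2=T^2+c^2F^2-2c(T,F)\geq0 .$$
Consequently $T=cF$ in $\Lambda_\R$ and $\Hom(T,F[2])=0$.

Next we claim that $\psi^+(T)\leq\psi^-(F[2])$. If not, for some $s$ both $U_s(T)\in\PP(\leq\phi)$ and $V_s(F[2])\in\PP(\geq\phi+2)$ would be non-zero, contradicting Proposition \ref{prop_width}. Therefore
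$$t<\psi^-(T)\leq\psi^+(T)\leq\psi^-(F[2])\leq\psi^+(F[2])\leq t+1 .$$
As $W(T)=cW(F[2])$, the objects $T$ and $F[2]$ are $\varsigma$-semistable of the same phase $r$.

The abelian category $\QQ(r)$ has finite length, so $T$ generates a torsion pair $(\TT,\FF)$ in it, with $\FF=\{M:\Hom(T,M)=0\}$. The t-structure $\big(\langle\QQ(>r),\TT\rangle,\langle\FF,\QQ(<r)\rangle\big)$ contains $T$ in its first half and $F[2]$ in its second. This contradicts Proposition \ref{prop_width}.
\end{proof}

\begin{cor}\label{cor_kernel}
The kernel of $W$ in $\Lambda_\R$ is negative definite.
\end{cor}
\begin{proof}
Assume that $W(v_0)=0$ for some $v_0\neq0$ with $v_0^2\geq0$. The vector $v_0$ is a limit of rational positive vectors. After a small deformation of $\varsigma$ we may thus assume that $W(v)=0$ for some $v\in\Lambda$ with $v^2>0$. By (A3) we can take $v$ to be the class of a $\sigma$-semistable object $N$.

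By Proposition \ref{prop_compare} we have $\psi^+(N)-\psi^-(N)\leq1$. As $W(N)=0$, the object $N$ has exactly two HN factors with respect to $\varsigma$, say $A\in\QQ(t+1)$ and $B\in\QQ(t)$. Their classes are linearly independent, since $v\neq0$ and $W(A)\neq0$. For small $\epsilon>0$ we can then deform $\varsigma$ to a stability condition $\varsigma'$ with $W'(A)=e^{i\pi\epsilon}W(A)$ and $W'(B)=W(B)$. The HN factors of $N$ with respect to $\varsigma'$ are those of $A$ followed by those of $B$. The extremal ones have phases at least $t+1+\epsilon$ and at most $t$, which contradicts Proposition \ref{prop_compare} for $\varsigma'$.
\end{proof}

Let $N$ be $\sigma$-semistable. By \eqref{eq_BG} and Corollary \ref{cor_kernel} we have $W(N)\neq0$. Since $\psi^+(N)-\psi^-(N)\leq1$, there is a unique $\bar\psi(N)\in[\psi^-(N),\psi^+(N)]$ with $W(N)\in\R_{>0}\,e^{i\pi\bar\psi(N)}$. Proposition \ref{prop_compare} gives
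\begin{equation}\label{eq_monotone}
\bar\psi(N)\leq\bar\psi(N')+1\quad\text{if }\phi(N)\leq\phi(N').
\end{equation}

\begin{lemma}\label{lem_orientation}
The central charge $W$ belongs to $\Omega^+$.
\end{lemma}
\begin{proof}
If not, then $\overline W\in\Omega^+$ by Corollary \ref{cor_kernel}. Acting on $\varsigma$ by $\GL$, we may assume that $v^2=|W(v)|^2-\|v\|^2$ for all $v$, where $\|v\|$ is the length of the orthogonal projection of $v$ to $\ker W$. Choose $\sigma\in\Stab^\dagger(\DD)$ with $Z=\overline W$.

\textbf{Step 1:} We reduce to the case $\PP((0,1))\subset\QQ([-1,0])$.

For $\sigma$-semistable $N$ we can write $\bar\psi(N)=-\phi(N)+2n(N)$ with $n(N)\in\Z$. We have $n(N[1])=n(N)+1$, and \eqref{eq_monotone} shows that $n(N)\leq n(N')$ whenever $\phi(N)\leq\phi(N')$. So $n$ vanishes for the phases in some open interval of length $1$. Rotating $\sigma$ and $\varsigma$ in opposite directions, we may take this interval to be $(0,1)$. By (A3) the phases of $\sigma$-semistable objects are dense. Apply Proposition \ref{prop_compare} to a semistable $N\in\PP((0,1))$ and to semistable objects whose phases tend to $1$ from below, respectively to $0$ from above. This gives $\psi^+(N)\leq0$ and $\psi^-(N)\geq-1$.

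\textbf{Step 2:} We contradict \eqref{eq_sign}.

Write $p=\Re Z$ and $q=\Im Z$, and consider the subadditive functions $f_\pm(v):=\|v\|+q(v)\pm p(v)$. By (A3) there are semistable $N,N'\in\PP((0,1))$ with $f_-(N)<0$ and $f_+(N')<0$. In particular $\phi(N)<\frac12<\phi(N')$. Truncating with respect to $\varsigma$ at $-\frac12$ we obtain triangles
$$T\to N\to V,\qquad U\to N'\to F,$$
with $T,U\in\QQ((-\frac12,0])$ and $V,F\in\QQ([-1,-\frac12])$.

For a $\varsigma$-stable factor $G$ of $V$, the number $Z(G)$ lies in the second quadrant. By Corollary \ref{cor_BG} we have $\|G\|\leq|Z(G)|\leq q(G)-p(G)$, that is $f_-(-G)\leq0$. Hence $f_-(T)\leq f_-(N)<0$. In the same way $f_+(F)\leq f_+(N')<0$. Since $q(T)$ and $q(F)$ are non-negative,
$$(T,F)\leq p(T)p(F)+\big(\|T\|+q(T)\big)\big(\|F\|+q(F)\big)<0 .$$
On the other hand, $\phi^+(T)\leq\phi(N)<\phi(N')\leq\phi^-(F)$ by Lemma \ref{lem_trunc}, so $(T,F)\geq0$ by \eqref{eq_sign}.
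\end{proof}

\subsection{End of the proof}\label{sec_end}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\varsigma=(W,\QQ)$ be a stability condition. By Lemma \ref{lem_orientation} there is $\sigma\in\Stab^\dagger(\DD)$ with $Z=W$. For $\sigma$-semistable $N$ we now have $\bar\psi(N)=\phi(N)+2n(N)$, where $n(N)\in\Z$ does not change under shifts. If $0\leq\phi(N')-\phi(N)<1$, then \eqref{eq_monotone} gives $n(N)\leq n(N')$. Any two semistable objects can be shifted into this position, in either order, so $n$ is constant. Replacing $\sigma$ by an even shift, we may assume $n=0$.

Then $\PP(\phi)\subset\QQ([\phi-1,\phi+1])$ for all $\phi$, by Proposition \ref{prop_compare}. Lemma \ref{lem_distance} gives $\varsigma=\sigma$, so $\Stab(\DD)=\Stab^\dagger(\DD)$. We saw in Section \ref{sec_dagger} that this manifold is the contractible universal cover of $\Omega^+$, and that $S[-2]$ fixes each of its points.
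\end{proof}

\section{Applications}\label{sec_applications}

\subsection{Enriques categories of higher rank}
We first record the case $\rho=0$. For the Kuznetsov component of a GM threefold or of a quartic double solid, $\chi$ is symmetric and negative definite of rank $2$ \cite[Section 2]{FLM}. Condition (A2) holds by \cite{PR} and \cite{PY}, and every non-zero class is represented by a semistable object by \cite{PPZ}, \cite[Theorem 1.1]{LLPZ}. So (A1)--(A3) are satisfied.

For examples with $\rho>0$, let $\Sigma$ be a projective K3 or abelian surface. Let $G\subset\Aut(\Sigma)$ be a finite cyclic group, with quotient stack $\pi\colon\Sigma\to[\Sigma/G]$, and let $\alpha$ be the class of an Azumaya algebra on $[\Sigma/G]$. Set
$$\DD:=\D([\Sigma/G],\alpha),\qquad\CC:=\D(\Sigma,\pi^*\alpha).$$
On $\DD$, the functor $\tau$ is the tensor product with the character of $G$ given by $H^0(\omega_\Sigma)$.

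\begin{prop}\label{prop_quotients}
Assume that the Euler form of $\DD$ is symmetric. If $\Sigma$ is a K3 surface, assume also that $\NN(\CC)$ has no class of square $-2$. Then $\DD$ satisfies \emph{(A1)--(A3)}.
\end{prop}
\begin{proof}
We may assume that $G$ acts faithfully on $H^0(\omega_\Sigma)$, and this is the only case we consider and use: throughout this subsection, cyclic quotients are understood to be of this kind. Then $\pi_*\pi^*=\bigoplus_{j=1}^{|G|}\tau^j$ acts on $\Lambda$ as multiplication by $|G|$, and $\pi^*\pi_*=\bigoplus_{g\in G}g^*$. So $\pi^*$ identifies $\Lambda_\Q$ with $\NN(\CC)^G_\Q$ and multiplies the form by $|G|$.

Take a $G$-invariant polarization, and normalize the twisted Chern character by means of a twisted vector bundle pulled back from $[\Sigma/G]$. The standard construction \cite{HMS} yields a $G$-invariant stability condition on $\CC$, whose central charge is given by a positive plane in $\NN(\CC)^G_\R$. Since $\NN(\CC)$ has exactly two positive directions, (A1) follows. The deformations of this stability condition over $\Omega^+$ remain $G$-invariant, by uniqueness of lifts to a covering. Their stable objects have non-negative square by our hypothesis, and then so do the semistable ones by the Hodge index theorem.

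By \cite{MMS}, each of these invariant stability conditions induces one on $\DD$, for which $E$ is semistable if and only if $\pi^*E$ is. This construction is continuous and produces all of $\Stab^\dagger(\DD)$. As $\pi^*\tau\cong\pi^*$, we obtain (A2). Finally, for $v^2>0$ there is a semistable $E\in\CC$ of class $\pi^*v$ by \cite{BM,MYY}. Then $\pi_*E$ is semistable of class $|G|v$, which is (A3).
\end{proof}

The proposition applies, for instance, to bielliptic surfaces. We give an example which, like $\Ku(X)$, comes from a rationally connected threefold. Let $C\subset Q:=\mathbb{P}^1\times\mathbb{P}^1$ be a very general curve of bidegree $(4,4)$. Each non-zero $\eta\in H^1(C,\Z/2)\cong(\Z/2)^{18}$ is the ramification of a standard conic bundle $Y_\eta\to Q$ with discriminant $C$ \cite{AM,Sar}. By \cite{Kuz} there is a semiorthogonal decomposition
$$\D(Y_\eta)=\langle\Ku(Y_\eta),\D(Q)\rangle,\qquad \Ku(Y_\eta)\simeq\D([\Sigma/\mu_2],\alpha_\eta).$$
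Here $\Sigma\to Q$ is the K3 double cover branched along $C$, and $\eta\mapsto\alpha_\eta$ is an injective homomorphism to $\Br([\Sigma/\mu_2])$.

\begin{cor}\label{cor_conic}
There are classes $\eta\neq0$ for which $\Ku(Y_\eta)$ satisfies \emph{(A1)--(A3)} with $\rho=2$. For these, $\Stab(\Ku(Y_\eta))$ is a contractible complex manifold of dimension $4$, on which $S[-2]$ acts as the identity.
\end{cor}
\begin{proof}
We have $\Pic(\Sigma)=\Pic(Q)$, with the intersection form multiplied by $2$. So $\NN(\CC)$ has rank $4$. The covering involution acts on it unipotently, hence trivially. Thus $\pi_*\NN(\CC)$ has rank $4$, and it is fixed by $\tau$. As $Y_\eta$ has Picard rank $3$, the lattice $\NN(\Ku(Y_\eta))$ has rank $8-4=4$. Hence $\tau$ acts trivially on it, that is, $\chi$ is symmetric.

Since $H^2(\mu_2,\C^*)=H^1(\mu_2,\Pic\Sigma)=0$, the Hochschild--Serre spectral sequence shows that $\pi^*$ is injective on Brauer groups. So the classes $\pi^*\alpha_\eta$ form an $18$-dimensional subspace of $\Br(\Sigma)[2]=H^2(\Sigma,\Z/2)/\Pic(\Sigma)$. Represent them by classes $\gamma\in H^2(\Sigma,\Z)$. The condition $\gamma\cdot\Pic(\Sigma)\subset2\Z$ cuts out a subspace of dimension at least $16$, on which $\gamma^2/2$ modulo $2$ is a well-defined quadratic form. Choose $\eta\neq0$ at which it vanishes.

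The lattice $\NN(\CC)$ is spanned, inside the Mukai lattice, by $(2,\gamma,0)$, $\Pic(\Sigma)$ and $(0,0,1)$. By our choice all its squares are divisible by $4$. We conclude by Proposition \ref{prop_quotients} and Theorem \ref{thm_main}.
\end{proof}

\subsection{Noetherian hearts on GM threefolds}\label{sec_noeth}

The first step below extracts a function on the Grothendieck group from a noetherian heart. It is in the spirit of Y.~Liu's theorem that phantoms have no such heart (see the introduction of \cite{KLP}).

\begin{proof}[Proof of Theorem \ref{thm_noeth}]
Up to the $\GL$-action we may assume $(v,w)=\Re\big(Z(v)\overline{Z(w)}\big)$. If $\PP(b)\neq0$, then $\Im(e^{-i\pi b}Z)$ has discrete image, and $\PP((b,b+1])$ is noetherian by \cite[Proposition 5.0.1]{AP}. Conversely, let $\BB=\UU\cap\VV[1]$ be the noetherian heart of a bounded t-structure.

\textbf{Step 1:} There is a non-zero homomorphism $\ell\colon\Lambda\to\Z$ which is non-negative on $\BB$.

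The cohomology objects of a classical generator of $\Ku(X)$ generate $\BB$ as a Serre subcategory. By Zorn's lemma there is then a maximal proper Serre subcategory of $\BB$. The quotient is noetherian, so it has a simple object. By maximality all its objects have finite length. The length defines a non-zero homomorphism $\ell\colon K_0(\Ku(X))\to\Z$, non-negative on $\BB$.

We check that $\ell$ is numerical. For $i\neq2$ we have $\CH^i(X)\cong\Z$. By \cite{BS}, homologically trivial cycles in $\CH^2(X)$ are algebraically trivial, so they form a divisible group. As $b_4(X)=1$, the group $\Hom(K_0(X),\Z)$ has rank at most $4$. Hence $\Hom(K_0(\Ku(X)),\Z)$ has rank at most $2$, and all its elements factor through $\Lambda$.

\textbf{Step 2:} There is $b$ with $\PP(b)\neq0$ and $\PP(>b)\subset\UU\subset\PP(\geq b)$.

Let $b=\inf\phi^-(\UU)$ and $a=\sup\phi^+(\VV)$. Since phases are dense, $b\leq a$. By Corollary \ref{cor_extremal}, these numbers are limits of phases of semistable objects $T\in\UU$ and $F\in\VV$. A difference $\phi(F)-\phi(T)>1$ is excluded by Proposition \ref{prop_width}, and a difference in $(\frac12,1]$ by \eqref{eq_sign}. So $a\leq b+\frac12$.

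The heart $\BB$ contains $\PP((a,b+1))$, the objects $T$ with phase near $b$, and the objects $F[1]$ with phase near $a+1$. Write $\ell$ as a positive multiple of $\Im(e^{-i\pi\beta}Z)$. Then $\sin\pi(\phi-\beta)\geq0$ for $\phi\in\{b\}\cup[a,b+1]\cup\{a+1\}$. The gaps in this set are shorter than $1$, so it lies in a single interval $[\beta+2j,\beta+2j+1]$. Therefore $a=b=\beta+2j$. Since $\ell$ vanishes on a non-zero class, $\PP(b)\neq0$.

\textbf{Step 3:} We have $\UU=\PP(>b)$.

Otherwise $\UU\cap\PP(b)\neq0$ by Corollary \ref{cor_extremal}. This category is closed under quotients in $\PP(b)$, because $\PP(b+1)\subset\UU$. So it contains a stable object $T$, which is simple in $\PP([b,b+1))$. Choose $E_0\in\PP((b,b+1))$ with $\chi(T,E_0)>0$. By \eqref{eq_gldim} there is a non-zero morphism $T\to E_0$. Its cone $E_1$ is a quotient of $E_0$ in $\PP([b,b+1))$, so it lies in $\PP((b,b+1))$. Moreover $\chi(T,E_1)=\chi(T,E_0)+T^2>0$. Iterating, we obtain an infinite chain $E_0\to E_1\to\cdots$ of epimorphisms in $\BB$ with kernel $T$, which is impossible.

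Thus $\BB=\PP((b,b+1])$, and this heart is preserved by $S_{\Ku(X)}[-2]$ by \cite[Theorem 1.1]{PR}.
\end{proof}

\begin{rmk}
The noetherian hypothesis is needed for the invariance. If $E\in\PP(b)$ is stable with $\Hom^2(E,E)=0$, then $\tau E\not\cong E$, and the aisle $\langle\PP(>b),E\rangle$ is not preserved by $\tau$.
\end{rmk}

\subsection{Enriques surfaces}
Lemma \ref{lem_trunc} fails when there are rigid stable objects, and with it our proof of Theorem \ref{thm_main}. Lemma \ref{lem_nu} remains available and gives the following partial result.

\begin{prop}\label{prop_enriques}
Let $Y$ be a complex Enriques surface, and let $G\in\D(Y)$ be stable for an arbitrary stability condition. Then $G^2\geq-2$. If equality holds, then $G\otimes\omega_Y\cong G$.
\end{prop}
\begin{proof}
By \cite{MMS} there is an open set of $\tau$-invariant stability conditions on $\D(Y)$. Choose $\sigma$ very general in it, so that semistable objects of the same phase have proportional classes.

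We claim that each $\sigma$-semistable $A$ satisfies $\nu(A)\geq0$, with equality only if $\tau A\cong A$. This is clear if $A^2\geq0$. Otherwise any two stable factors of $A$ have positive Euler pairing, so they are isomorphic or exchanged by $\tau$. Let $E$ be one of them. If $\tau E\cong E$, taking determinants shows that $E$ has even rank. Then $\chi(E,E)$ is even, so $E$ is spherical, $A=E^{\oplus a}$ and $\nu(A)=0$. If $\tau E\not\cong E$, then $E$ is exceptional, and $\chi(E,\tau E)=1$ gives $\Hom^1(E,\tau E)=0$. In this case $A=E^{\oplus a}\oplus\tau E^{\oplus a'}$ and $\nu(A)=(a-a')^2$. The claim follows.

By induction on the number of HN factors, Lemma \ref{lem_nu} extends the claim to all objects. Indeed, in the case of equality the two outer terms $A$ and $B$ of the triangle are $\tau$-invariant. The classes $e$ and $\tau(e)$ then both have open orbits in the vector space $\Hom^1(B,A)$, so they lie in the same orbit. The proposition follows since $\nu(G)=G^2+2$.
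\end{proof}

\end{document}
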